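# Littlewood–Richardson coefficients and the components of Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible components of every Hessenberg variety defined by a semisimple matrix and an abelian Hessenberg vector. The number of eigenvalues and their multiplicities are arbitrary. The components are selected by the nonvanishing of Littlewood–Richardson coefficients, and their dimensions are given by a closed formula. We prove that these Hessenberg schemes are generically reduced and that the irreducible ones have rational singularities. The proofs use a local model built from homomorphisms of quiver representations.

**Keywords.** Hessenberg varieties, quiver representations, Littlewood–Richardson coefficients, rational singularities

**MSC.** 14M15, 14B05, 16G20, 05E10

## 1. Introduction

Let $\mathcal B$ be the variety of complete flags $V_\bullet$ in $V=\mathbb C^n$, where $n\ge 2$. A *Hessenberg vector* is a weakly increasing integer sequence $\mathbf m=(m_1,\dots,m_n)$ with $i\le m_i\le n$. Together with an $n\times n$ matrix $\mathsf x$, it defines the *Hessenberg variety*
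$$\mathrm{Hess}(\mathsf x,\mathbf m)=\{V_\bullet\in\mathcal B\mid \mathsf xV_i\subseteq V_{m_i}\text{ for all }i\}.$$
Can, Precup, Shareshian and Uğurlu [CPSU] single out three problems about these varieties: (A) find the dimension, (B) decide irreducibility, and (C) compute the cohomology class in the irreducible case. For semisimple $\mathsf x$ with two eigenvalues, they classify the irreducible Hessenberg varieties and find their dimensions and classes. Their method needs the centralizer of $\mathsf x$ to have finitely many orbits on $\mathcal B$, which fails once there are three eigenvalues.

Behind (A) and (B) lies the problem of listing the irreducible components. Each component is the closure of a cell in Tymoczko's paving [T1], but the paving does not say which cells to take. When the variety has the expected dimension
$$\mathrm{area}(\mathbf m)=\sum_i(m_i-i),$$
one takes the cells of top dimension [HPR, Section 5]. In general the components have different dimensions [T2]. For semisimple $\mathsf x$, Insko and Precup [IP] found the components when $\mathbf m=(2,3,\dots,n,n)$.

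We solve the problem for all semisimple $\mathsf x$ and all abelian $\mathbf m$. Here $\mathbf m$ is *abelian* if there is some $k\in[n-1]$ with
$$m_1\ge k\qquad\text{and}\qquad m_{k+1}=n.$$
This is the class studied by Harada and Precup [HP]. It contains the Hessenberg vectors of all the irreducible varieties in [CPSU]. Fix such $\mathbf m$ and $k$. Let $E_1,\dots,E_r$ be the eigenspaces of $\mathsf x$, and put $\mu_a=\dim E_a$.

The *type* of a flag is the pair $\tau=(S,\kappa)$ given by
$$S=\{i\in[k]\mid \mathsf xV_i\not\subseteq V_k+\mathsf xV_{i-1}\},\qquad \kappa_a=\dim (V_k\cap E_a).$$
Let $Y_\tau$ be the set of flags of type $\tau$ in $\mathrm{Hess}(\mathsf x,\mathbf m)$. For any $S\subseteq[k]$ and $\kappa\in\mathbb Z_{\ge0}^r$, put
$$\rho=|S|,\qquad c_i=m_i-k-|S\cap[i]|,\qquad b_a=\mu_a-\kappa_a-\rho,$$
$$\epsilon(\tau)=\sum_{a=1}^r\kappa_ab_a-\sum_{i\in[k]\setminus S}c_i .$$
We call $\tau$ *admissible* if

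- (A1) $c_i\ge0$ for all $i\in[k]$;
- (A2) $\kappa_a\le\mu_a$ for all $a$, and $\rho+\sum_a\kappa_a\le k$;
- (A3) $k+\rho\le\sum_a\min(\kappa_a+\rho,\mu_a)$.

We call an admissible $\tau$ *maximal* if

- (M1) $c_i\le c_j$ whenever $i\notin S$ and $i<j\le k$;
- (M2) $b_a\ge0$ whenever $\kappa_a>0$;
- (M3) the partition with parts $c_i$, for $i\in[k]\setminus S$, is contained in some $\lambda$ whose Schur function $s_\lambda$ appears in the product $\prod_a s_{(b_a^{\kappa_a})}$.

In (M3), $(b^\kappa)$ is the rectangle with $\kappa$ rows of length $b$.

**Theorem 1** (See Theorem 4.5 below). *Let $\mathsf x$ be semisimple and let $\mathbf m$ be abelian.*

1. *The set $Y_\tau$ is nonempty if and only if $\tau$ is admissible. It is then smooth and irreducible of dimension $\mathrm{area}(\mathbf m)+\epsilon(\tau)$.*
2. *The irreducible components of $\mathrm{Hess}(\mathsf x,\mathbf m)$ are the closures $\overline{Y_\tau}$ with $\tau$ maximal.*

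This answers (A) and (B) for the class. Condition (M3) cannot be avoided: every nonvanishing problem for a product of rectangular Schur functions arises from it (Remark 4.6).

**Example 1.1.** Let $\mu=(2,2,2)$, $\mathbf m=(3,4,5,6,6,6)$ and $k=3$. Condition (A1) forces $1\notin S$. If $S=\{2,3\}$, then (M2) forces $\kappa=0$, and this type is maximal. If $|S|=1$, the partition in (M3) is $(1)$, while (M2) makes all the rectangles empty. If $S=\emptyset$, the partition is $(2,1)$, and (M3) holds only for $\kappa=(1,1,1)$, where the product is $s_1^3$. So there are two components, both of dimension $9$.

With two eigenvalues, an irreducible Hessenberg variety is an orbit closure, and it has rational singularities by a theorem of Brion [Br]. We show that this conclusion persists for any number of eigenvalues.

**Theorem 2** (See Theorems 4.5 and 5.2 below). *Let $\mathsf x$ be semisimple and not scalar, and let $\mathbf m$ be abelian.*

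1. *The scheme $\mathrm{Hess}(\mathsf x,\mathbf m)$ is generically reduced.*
2. *If it has dimension $\mathrm{area}(\mathbf m)$, then it is reduced.*
3. *If it is irreducible, then it is a local complete intersection of dimension $\mathrm{area}(\mathbf m)$ with rational singularities. In particular, it is normal.*

Parts (1) and (2) bear on the question of reducedness raised in [IP]. Part (3) leads to a positive Schubert expansion of the class, which answers (C) for these varieties (Corollary 5.4).

The main step is to show that, up to smooth factors, $\mathrm{Hess}(\mathsf x,\mathbf m)$ is locally the scheme of homomorphisms between two varying representations of a star-shaped quiver. Stratifying such homomorphisms by rank is an idea of Schofield [S]. The link with Schur functions comes from Belkale's tangent space criterion [Be, BK]. For the singularities we use Mustață's theorem on jets [Mu], as Budur [Bu] did for quiver moment maps. We count jets by Smith normal form, as Docampo [D] did for determinantal varieties.

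Our results stop short of the general problem. The local model requires $\mathbf m$ to be abelian, and we do not determine the components for other Hessenberg vectors. Nor do we decide whether embedded components occur when the dimension exceeds $\mathrm{area}(\mathbf m)$.

Section 2 collects background, and Section 3 studies homomorphisms for an arbitrary quiver. We find the components in Section 4. Section 5 treats singularities and classes.

## 2. Notation and preliminaries

All schemes are of finite type over $\mathbb C$. A smooth surjection with irreducible fibers induces a bijection on irreducible components. Its source is smooth, reduced or generically reduced, or has rational singularities, exactly when its target has the same property.

### 2.1. Hessenberg varieties

Throughout, $\mathsf x$ is semisimple with eigenvalue $t_a$ on $E_a$, and $\mathbf m$ is abelian with $k$ fixed. We write $Y=\mathrm{Hess}(\mathsf x,\mathbf m)$. As a scheme, $Y$ is defined by the vanishing of the bundle maps $V_i\to V/V_{m_i}$ induced by $\mathsf x$.

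Equivalently, let $H$ be the space of matrices whose $(j,i)$ entry vanishes for $j>m_i$. Then $Y$ is the zero scheme of a section of the homogeneous bundle with fiber $\mathfrak{gl}_n/H$. This bundle has rank $\sum_i(n-m_i)$, so every component of $Y$ has dimension at least $\mathrm{area}(\mathbf m)$.

### 2.2. Quiver representations

Let $Q$ be a finite quiver. A representation $U$ has a vector space $U_v$ at each vertex and a linear map $U_h:U_v\to U_w$ for each arrow $h:v\to w$. Let $R_\alpha$ be the affine space of representations on the spaces $\mathbb C^{\alpha_v}$. The Euler form is
$$\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_{h:v\to w}\alpha_v\beta_w .$$
We write $\hom(\alpha,\beta)$ for the minimum of $\dim\mathrm{Hom}(U,U')$ on $R_\alpha\times R_\beta$. It is attained on a dense open set.

### 2.3. Schubert calculus

Let $A$ and $B$ be vector spaces of dimensions $d$ and $c$. Fix bases $(e_i)$ of $A$ and $(e_j^*)$ of $B^*$, and put $\Box=(c^d)$. For $\lambda\subseteq\Box$, let $\lambda^\vee$ be the complementary partition, and set
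$$N_\lambda=\mathrm{span}\{e_i\otimes e_j^*\mid j\le\lambda_i\}\subseteq A\otimes B^*=\mathrm{Hom}(A,B)^*.$$
We say that a list of partitions $\lambda^a\subseteq\Box$ *spans* if $\sum_a g_aN_{\lambda^a}=A\otimes B^*$ for some $g_a\in GL(A)\times GL(B)$. The next statement is the Grassmannian case of [BK, Proposition 2]; see also [Be].

**Theorem 2.1** (Belkale). *A list with $\sum_a|\lambda^a|=dc$ spans if and only if $s_\Box$ appears in $\prod_a s_{\lambda^a}$.*

We need a version with no condition on the sizes.

**Lemma 2.2.** *Let $\theta,\lambda^1,\dots,\lambda^r\subseteq\Box$. The list $\theta^\vee,\lambda^1,\dots,\lambda^r$ spans if and only if $\theta\subseteq\lambda$ for some $s_\lambda$ appearing in $s_{\lambda^1}\cdots s_{\lambda^r}$.*

*Proof.* By the dual Cauchy formula, the exterior algebra of $A\otimes B^*$ is a direct sum of pairwise nonisomorphic irreducible modules $M_\nu$, for $\nu\subseteq\Box$. The highest weight line of $M_\nu$ is $\bigwedge^{|\nu|}N_\nu$, and its weight occurs only once in the exterior algebra.

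The subalgebra $\bigwedge N_\lambda$ is stable under the Borel subgroup. If its projection to $M_\nu$ is nonzero, that projection contains the highest weight line. This forces $\nu\subseteq\lambda$. Hence the translates of $\bigwedge N_\lambda$ span $\bigoplus_{\nu\subseteq\lambda}M_\nu$.

A family of subspaces sums to $A\otimes B^*$ exactly when the product of their exterior algebras is nonzero in degree $dc$. By multilinearity, a list therefore spans if and only if some list of subpartitions of total size $dc$ spans.

Apply Theorem 2.1, and write the subpartition of $\theta^\vee$ as $\eta^\vee$. We find that our list spans if and only if there are $\theta\subseteq\eta\subseteq\Box$ and $\nu^a\subseteq\lambda^a$ with $c^\eta_{\nu^1,\dots,\nu^r}\ne0$. Since the coproduct of symmetric functions is multiplicative,
$$\sum_\lambda c^\lambda_{\lambda^1,\dots,\lambda^r}\,s_{\lambda/\eta}=\sum_{\nu^1,\dots,\nu^r}c^\eta_{\nu^1,\dots,\nu^r}\prod_a s_{\lambda^a/\nu^a}.$$
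Neither side has cancellation. So suitable $\nu^a$ exist exactly when $\eta\subseteq\lambda$ for some $\lambda$ with $c^\lambda_{\lambda^1,\dots,\lambda^r}\neq0$. If this holds for some $\eta\supseteq\theta$, it holds for $\eta=\theta$. ∎

### 2.4. Jet schemes

Let $\mathcal O_N=\mathbb C[t]/(t^N)$, and let $J_N(X)$ be the scheme of $\mathcal O_N$-points of $X$. If $X$ is cut out by $M-e$ equations in an open subset of $\mathbb A^M$, then every component of $J_N(X)$ has dimension at least $Ne$. If $X$ is smooth and irreducible of dimension $e$, then $J_N(X)$ is irreducible of dimension $Ne$.

**Theorem 2.3** (Mustață [Mu, Theorem 0.1]). *A reduced irreducible local complete intersection $X$ has rational singularities if and only if $J_N(X)$ is irreducible for every $N$.*

## 3. Homomorphisms of quiver representations

Fix dimension vectors $\alpha$ and $\beta$ for a quiver $Q$. Let $Z$ be the scheme of triples $(U,U',f)$, where $U\in R_\alpha$, $U'\in R_\beta$, and the linear maps $f_v:U_v\to U'_v$ satisfy
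$$f_wU_h=U'_hf_v\qquad\text{for every arrow }h:v\to w.$$
The number of variables minus the number of equations is
$$e=\dim R_\alpha+\dim R_\beta+\langle\alpha,\beta\rangle.$$
Let $Z_\gamma$ be the locus where $f_v$ has rank $\gamma_v$ for every $v$. Put $\chi(\gamma)=\langle\alpha-\gamma,\beta-\gamma\rangle$.

At a point of $J_N(Z)$, each $f_v$ has a Smith normal form over $\mathcal O_N$. For $l\in[N]$, let $\gamma^l_v$ be the number of its diagonal entries that are not divisible by $t^l$. We call $(\gamma^1,\dots,\gamma^N)$ the *Smith type* of the point.

**Lemma 3.1.** *The points of $J_N(Z)$ of a given Smith type form a smooth irreducible variety of dimension $Ne-\sum_l\chi(\gamma^l)$. In particular, each nonempty $Z_\gamma$ is smooth and irreducible of dimension $e-\chi(\gamma)$.*

*Proof.* Put each $f_v$ in Smith form. Give each row and column the exponent of $t$ in its nonzero entry, or the exponent $N$ if it is zero.

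For vertices $v$ and $w$, consider the linear map $(X,X')\mapsto f_wX-X'f_v$, with values in $\beta_w\times\alpha_v$ matrices over $\mathcal O_N$. Its image consists of the matrices whose $(i,j)$ entry is divisible by $t^{\min(p,q)}$. Here $p$ is the exponent of row $i$ of $f_w$, and $q$ is that of column $j$ of $f_v$. So its cokernel has dimension
$$\delta_{vw}=\sum_{l=1}^N(\alpha_v-\gamma_v^l)(\beta_w-\gamma^l_w).$$

The matrices with the Smith form of $f_v$ make up one orbit of the connected group $GL_{\alpha_v}(\mathcal O_N)\times GL_{\beta_v}(\mathcal O_N)$. Taking $w=v$ shows that this orbit has codimension $\delta_{vv}$. For fixed $f$, the equation at $h:v\to w$ is linear in $(U_h,U'_h)$, of rank $N\alpha_v\beta_w-\delta_{vw}$. Our locus is therefore a vector bundle over a product of orbits. Its dimension is $Ne-\sum_v\delta_{vv}+\sum_{h:v\to w}\delta_{vw}$, as claimed. ∎

**Lemma 3.2.** *Let $z=(U,U',f)\in Z_\gamma$, and let $K=\ker f$ and $C=\operatorname{coker}f$.*

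1. *We have $\dim T_zZ=\dim Z_\gamma+\dim\mathrm{Hom}(K,C)$.*
2. *If $\mathrm{Hom}(K,C)\neq0$, then $z$ is a limit of points of $Z$ at which some $f_v$ has rank greater than $\gamma_v$.*

*Proof.* The differential of the equation at $h:v\to w$ is
$$(f_w\dot U_h-\dot U'_hf_v)+(\dot f_wU_h-U'_h\dot f_v).$$
The first bracket ranges over the kernel of the surjection $\mathrm{Hom}(U_v,U'_w)\to\mathrm{Hom}(K_v,C_w)$. So the Jacobian has the same cokernel as
$$\bigoplus_v\mathrm{Hom}(K_v,C_v)\to\bigoplus_{h:v\to w}\mathrm{Hom}(K_v,C_w),\qquad\phi\mapsto(\phi_wK_h-C_h\phi_v)_h.$$
This map has kernel $\mathrm{Hom}(K,C)$, so its cokernel has dimension $\dim\mathrm{Hom}(K,C)-\chi(\gamma)$. With Lemma 3.1, this proves (1).

For (2), let $I$ be the image of $f$. Choose vector space splittings $U_v=K_v\oplus I_v$ and $U'_v=I_v\oplus C_v$ in which $f_v(u,u')=(u',0)$. For $0\ne\phi\in\mathrm{Hom}(K,C)$, set
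$$U_h(t)=\begin{pmatrix}K_h&p_h\\ tq_h\phi_v&I_h\end{pmatrix},\quad
U'_h(t)=\begin{pmatrix}I_h&q_h\\ t\phi_wp_h&C_h\end{pmatrix},\quad
f_v(t)=\begin{pmatrix}0&1\\ t\phi_v&0\end{pmatrix},$$
where $p_h$ and $q_h$ are chosen so that $t=0$ gives $z$. Since $\phi_wK_h=C_h\phi_v$,
$$f_w(t)U_h(t)=\begin{pmatrix}tq_h\phi_v&I_h\\ t\phi_wK_h&t\phi_wp_h\end{pmatrix}=U'_h(t)f_v(t).$$
So this line lies in $Z$. For $t\ne0$, the rank of $f_v(t)$ is $\gamma_v+\operatorname{rank}\phi_v$. ∎

Now fix open sets $\Omega\subseteq R_\alpha$ and $\Omega'\subseteq R_\beta$. Let $Z^\circ$ be the open subscheme of $Z$ where $U\in\Omega$ and $U'\in\Omega'$, and put $Z^\circ_\gamma=Z_\gamma\cap Z^\circ$.

**Proposition 3.3.** *The irreducible components of $Z^\circ$ are the closures of the nonempty strata $Z^\circ_\gamma$ with $\hom(\alpha-\gamma,\beta-\gamma)=0$. The scheme $Z^\circ$ is generically reduced.*

*Proof.* There are finitely many strata, and the nonempty ones are irreducible. So every component is the closure of a stratum. Suppose $Z^\circ_\gamma\neq\emptyset$.

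Every pair $(K,C)$ with dimension vectors $(\alpha-\gamma,\beta-\gamma)$ occurs on $Z_\gamma$: take $U=K\oplus I$ and $U'=I\oplus C$. If $\hom(\alpha-\gamma,\beta-\gamma)=0$, then Lemma 3.2(1) and semicontinuity give $\dim T_zZ=\dim Z_\gamma$ on a dense open subset of $Z_\gamma$. Near such a point, $Z$ is smooth and equal to $Z_\gamma$. So $Z^\circ_\gamma$ is dense in a component, and that component is generically reduced.

Otherwise, Lemma 3.2(2) shows that every point of $Z^\circ_\gamma$ is a limit of points of $Z^\circ$ outside $\overline{Z_\gamma}$. Then $Z^\circ_\gamma$ is not dense in a component. ∎

**Proposition 3.4.** *If $Z^\circ$ is irreducible of dimension $e$, then it is reduced and has rational singularities.*

*Proof.* The scheme $Z^\circ$ is a generically reduced local complete intersection, so it is reduced. Let $Z^\circ_{\gamma^*}$ be the dense stratum. Then $\chi(\gamma^*)=0$, and every other nonempty stratum $Z^\circ_\gamma$ has $\chi(\gamma)\ge1$. The ranks on $Z^\circ$ are at most $\gamma^*$. Hence $Z^\circ_{\gamma^*}$ is open, and Lemma 3.2 shows that $Z^\circ$ is smooth along it.

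We claim that if $(\gamma^1,\dots,\gamma^N)$ is the Smith type of a point $(U,U',f)$ of $J_N(Z^\circ)$, then each $Z^\circ_{\gamma^l}$ is nonempty. Let $\bar U\in\Omega$ and $\bar U'\in\Omega'$ be the reductions modulo $t$. The vectors $u$ with $f_vu\equiv0\pmod{t^l}$ reduce to a subrepresentation of $\bar U$ of dimension $\alpha-\gamma^l$. Thus $\bar U$ has a quotient of dimension $\gamma^l$. Applying this to the transpose of $f$ shows that $\bar U'$ has a subrepresentation of dimension $\gamma^l$.

By adding direct summands, we obtain a point of $Z_{\gamma^l}$ with first entry $\bar U$ and a point with second entry $\bar U'$. So the conditions $U\in\Omega$ and $U'\in\Omega'$ each define a nonempty open subset of $Z_{\gamma^l}$. These subsets meet because $Z_{\gamma^l}$ is irreducible. This proves the claim.

It follows that $\chi(\gamma^l)\ge0$ for every $l$. If the jet does not lie over $Z^\circ_{\gamma^*}$, then also $\chi(\gamma^1)\ge1$. By Lemma 3.1, such jets form a set of dimension less than $Ne$. This set contains no component of $J_N(Z^\circ)$, and its complement is irreducible. So $J_N(Z^\circ)$ is irreducible, and Theorem 2.3 applies. ∎

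## 4. Irreducible components of $\mathrm{Hess}(\mathsf x,\mathbf m)$

In this section we prove Theorem 1. We first decide which types occur. Let $\mathcal G_{\rho,\kappa}$ be the set of $k$-dimensional subspaces $A\subseteq V$ with $\dim(A+\mathsf xA)=k+\rho$ and $\dim(A\cap E_a)=\kappa_a$ for all $a$.

**Lemma 4.1.** *The set $\mathcal G_{\rho,\kappa}$ is nonempty if and only if* (A2) *and* (A3) *hold. It is then irreducible.*

*Proof.* Clearly $\kappa_a\le\mu_a$ is necessary. The largest $\mathsf x$-stable subspace of $A$ is $A^\circ=\bigoplus_a(A\cap E_a)$, so $A/A^\circ$ contains no eigenvector. The connected group $\prod_aGL(E_a)$ permutes the possible $A^\circ$ transitively. Passing to $V/A^\circ$ replaces $k$ by $k-\sum_a\kappa_a$ and $\mu_a$ by $\mu_a-\kappa_a$. So we may assume $\kappa=0$, where now $k=0$ is allowed. The conditions become
$$\rho\le k,\qquad k+\rho\le\sum_a\min(\rho,\mu_a).\tag{4.1}$$

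Let $\iota:\mathbb C^k\to\mathbb C^{k+\rho}$ be the standard inclusion. Consider pairs of linear maps $\xi:\mathbb C^k\to\mathbb C^{k+\rho}$ and $\psi:\mathbb C^{k+\rho}\to V$ such that every $\xi-t_a\iota$ is injective and $\mathsf x\psi\iota=\psi\xi$. The equation says that the $E_a$-component $\psi_a$ vanishes on the image of $\xi-t_a\iota$, which has codimension $\rho$. So these pairs form a vector bundle over an open subset of an affine space.

Restrict to the open set where $\psi$ is injective and $\operatorname{im}\iota+\operatorname{im}\xi=\mathbb C^{k+\rho}$. The map $(\xi,\psi)\mapsto\operatorname{im}(\psi\iota)$ sends this set onto $\mathcal G_{\rho,0}$, which is therefore empty or irreducible. If it is nonempty, then $\rho\le k$, and the bound $\operatorname{rank}\psi_a\le\min(\rho,\mu_a)$ gives the rest of (4.1).

Conversely, assume (4.1). If $\rho=0$, then $k=0$ and we take $A=0$. Otherwise, list $\min(\rho,\mu_a)$ independent vectors from each $E_a$ in turn, and keep the first $k+\rho$. Sort them into classes by position modulo $\rho$. Each class has at least two vectors, and their eigenvalues are distinct. If a class has $h$ vectors with sum $v$, then $v,\mathsf xv,\dots,\mathsf x^{h-1}v$ is a basis of its span. Let $A$ be spanned by $v,\dots,\mathsf x^{h-2}v$ over all classes. Then $\dim A=k$ and $\dim(A+\mathsf xA)=k+\rho$. Each $\mathsf x-t_a$ is injective on $A$, so $A\in\mathcal G_{\rho,0}$. ∎

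**Proposition 4.2.** *The set $Y_\tau$ is nonempty if and only if $\tau$ is admissible. It is then irreducible.*

*Proof.* Send $V_\bullet\in Y_\tau$ to $A=V_k\in\mathcal G_{\rho,\kappa}$. On $\mathcal G_{\rho,\kappa}$, the bundle map $y:A\to V/A$ induced by $\mathsf x$ has constant rank $\rho$. So $Y_\tau\to\mathcal G_{\rho,\kappa}$ is locally trivial.

To describe a fiber, first choose a flag in $A$ with $\dim yV_i=|S\cap[i]|$. These flags form one orbit of the stabilizer of $\ker y$ in $GL(A)$. Next choose a flag in $V/A$ with $yV_i\subseteq V_{m_i}/A$ for $i\in[k]$. This is possible exactly when (A1) holds. Choosing its subspaces in decreasing order of dimension exhibits the choices as a tower of projective bundles. Now apply Lemma 4.1. ∎

We turn to the local model. Let $Q$ have vertices $1,\dots,k+1$ and $\bar1,\dots,\bar r$, with arrows
$$1\to2\to\cdots\to k+1\qquad\text{and}\qquad\bar a\to k+1\quad(a\in[r]).$$
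An admissible type $\tau$ determines two dimension vectors $\mathbf d(\tau)$ and $\mathbf c(\tau)$. With $d=k-\rho$ and $c=n-k-\rho$, they are as follows.

| vertex | $i\in[k]$ | $k+1$ | $\bar a$ |
|---|---|---|---|
| $\mathbf d(\tau)$ | $i-\#(S\cap[i])$ | $d$ | $\kappa_a$ |
| $\mathbf c(\tau)$ | $c_i$ | $c$ | $c-b_a$ |

Expanding the Euler form gives
$$\langle\mathbf d(\tau),\mathbf c(\tau)\rangle=-\epsilon(\tau).\tag{4.2}$$

Let $V=W\oplus W'$ be an $\mathsf x$-stable decomposition with $\dim W=k$. Let $Y^\circ$ be the open subscheme of $Y$ where $V_k\cap W'=0$. Every subspace has a complement spanned by eigenvectors, so these charts cover $Y$. Put
$$W_a=W\cap E_a,\qquad W'_a=W'\cap E_a,\qquad W'_{\ne a}=\bigoplus_{b\ne a}W'_b,$$
and let $w_a=\dim W_a$ and $w'_a=\dim W'_a$. For $i\in[k+1]$ and $a\in[r]$, set
$$\alpha_i=\min(i,k),\qquad\alpha_{\bar a}=w_a,\qquad\beta_i=m_i-k,\qquad\beta_{\bar a}=n-k-w'_a.$$

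Let $\Omega\subseteq R_\alpha$ be the open set where all arrows are injective and $\bigoplus_aU_{\bar a}\to U_{k+1}$ is bijective. Let $\Omega'\subseteq R_\beta$ be the open set where all arrows are injective and $U'_{k+1}\to\bigoplus_aU'_{k+1}/U'_{\bar a}$ is bijective. Define $Z^\circ$ and $e$ as in Section 3.

**Proposition 4.3.** *There are smooth surjections $Y^\circ\leftarrow\widetilde Y\to Z^\circ$ with irreducible fibers such that:*

1. *flags of type $\tau$ correspond to homomorphisms whose kernel and cokernel have dimension vectors $\mathbf d(\tau)$ and $\mathbf c(\tau)$;*
2. *a stratum of dimension $e+j$ in $Z^\circ$ corresponds to one of dimension $\mathrm{area}(\mathbf m)+j$ in $Y^\circ$.*

*Proof.* A flag with $V_k\cap W'=0$ is given by a map $u:W\to W'$ and complete flags $F_\bullet$ in $W$ and $F'_\bullet$ in $W'$. Namely, $V_i=(1+u)F_i$ for $i\le k$, and $V_{k+j}=V_k\oplus F'_j$. Put $y=\mathsf xu-u\mathsf x$. On $W$ we have $\mathsf x(1+u)=(1+u)\mathsf x+y$. Since $\mathbf m$ is abelian, the equations of the scheme $Y^\circ$ are therefore
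$$yF_i\subseteq F'_{m_i-k}\qquad(i\in[k]).$$

The map $u\mapsto y$ multiplies the block $\mathrm{Hom}(W_a,W'_b)$ by $t_b-t_a$. Its kernel is $\bigoplus_a\mathrm{Hom}(W_a,W'_a)$, and its image consists of the maps with $yW_a\subseteq W'_{\ne a}$ for all $a$.

Thus $y$ restricts to a homomorphism $f:U\to U'$ between the representations
$$U=(F_1,\dots,F_k,W;\ W_1,\dots,W_r),\qquad U'=(F'_{m_1-k},\dots,F'_{m_k-k},W';\ W'_{\ne1},\dots,W'_{\ne r}),$$
whose arrows are inclusions. Let $\widetilde Y\to Y^\circ$ be the bundle of bases of all the spaces $U_v$ and $U'_v$. It has relative dimension $\sum_v(\alpha_v^2+\beta_v^2)$, and it maps to $Z^\circ$.

To lift a point of $Z^\circ$, with values in any scheme, to $\widetilde Y$, we make three successive choices:

- isomorphisms $U_{k+1}\cong W$ and $U'_{k+1}\cong W'$ carrying each $U_{\bar a}$ to $W_a$ and each $U'_{\bar a}$ to $W'_{\ne a}$;
- a complete flag in $W'$ refining the images of the $U'_i$;
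- a map $u$ with $\mathsf xu-u\mathsf x=f_{k+1}$.

The first is a torsor under $\prod_aGL(W_a)\times GL(W'_a)$. The second is a flag bundle, say of relative dimension $g$. The third is a torsor under $\bigoplus_a\mathrm{Hom}(W_a,W'_a)$. So $\widetilde Y\to Z^\circ$ is a smooth surjection with irreducible fibers of dimension $g+\sum_a(w_a^2+w_a'^2+w_aw'_a)$.

For (1), note that $yF_i\cong(V_k+\mathsf xV_i)/V_k$ has dimension $|S\cap[i]|$. For $v\in W_a$ we have $yv=(\mathsf x-t_a)(v+uv)$, so $\ker f_{\bar a}\cong V_k\cap E_a$. This gives the kernels, and the cokernels follow by subtraction.

For (2), we compute
$$-\langle\alpha,\alpha\rangle=\binom k2-\sum_aw_a^2,\qquad-\langle\beta,\beta\rangle=\binom{n-k}2-g-\sum_aw_a'^2,$$
$$\langle\alpha,\beta\rangle=k(n-k)-\sum_aw_aw'_a-\sum_i(n-m_i).$$
These three numbers sum to $e-\sum_v(\alpha_v^2+\beta_v^2)$. Adding the relative dimension of $\widetilde Y\to Z^\circ$ gives $\binom n2-\sum_i(n-m_i)=\mathrm{area}(\mathbf m)$. ∎

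By Propositions 4.2 and 4.3, the entries of $\mathbf c(\tau)$ are nonnegative for admissible $\tau$.

**Lemma 4.4.** *An admissible type $\tau$ is maximal if and only if $\hom(\mathbf d(\tau),\mathbf c(\tau))=0$.*

*Proof.* Let $K$ and $C$ be general representations of these dimensions. All arrows of $K$ are injective. So $K_{k+1}$ has a basis $\{v_i\mid i\in[k]\setminus S\}$ in which the $v_i$ with $i\le j$ span $K_j$. On the vertices $1,\dots,k+1$, a homomorphism $K\to C$ amounts to a choice of an image in $C_i$ for each $v_i$.

The composite $C_i\to C_{k+1}$ has rank $\min(c_i,\dots,c_k)$, because $c_k\le c$. It is injective for all $i\in[k]\setminus S$ exactly when (M1) holds. Likewise, (M2) says that $C_{\bar a}\to C_{k+1}$ is injective whenever $K_{\bar a}\ne0$. If either condition fails, we obtain a nonzero homomorphism by mapping $v_i$, or $K_{\bar a}$, into the relevant kernel.

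Assume now that (M1) and (M2) hold. Write $\bar C_v$ for the image of $C_v$ in $C_{k+1}$. A homomorphism is then the same as a linear map $\phi:K_{k+1}\to C_{k+1}$ with $\phi(v_i)\in\bar C_i$ and $\phi(K_{\bar a})\subseteq\bar C_{\bar a}$. So $\mathrm{Hom}(K,C)$ is the annihilator of
$$\sum_{i\in[k]\setminus S}v_i\otimes\bar C_i^{\perp}+\sum_aK_{\bar a}\otimes\bar C_{\bar a}^\perp\ \subseteq\ K_{k+1}\otimes C_{k+1}^*.$$
The first sum is a translate of $N_{\theta^\vee}$, where $\theta$ is the partition in (M3). The term indexed by $a$ is a translate of $N_{(b_a^{\kappa_a})}$. These translates can be moved independently, by composing the arrows into $k+1$ with automorphisms. The result follows from Lemma 2.2. ∎

**Theorem 4.5.** *The nonempty sets $Y_\tau$ are those with $\tau$ admissible. Each is smooth and irreducible of dimension $\mathrm{area}(\mathbf m)+\epsilon(\tau)$. The irreducible components of $Y$ are the $\overline{Y_\tau}$ with $\tau$ maximal, and $Y$ is generically reduced.*

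*Proof.* Nonemptiness and irreducibility are Proposition 4.2. Smoothness and the dimension follow in each chart from Proposition 4.3, Lemma 3.1 and (4.2).

Every component of $Y$ is the closure of some $Y_\tau$. Choose a chart $Y^\circ$ that meets $Y_\tau$. Since $Y_\tau$ is irreducible, $\overline{Y_\tau}$ is a component of $Y$ exactly when $Y_\tau\cap Y^\circ$ is dense in a component of $Y^\circ$. By Propositions 4.3 and 3.3 and Lemma 4.4, this happens exactly when $\tau$ is maximal. The same two propositions show that $Y$ is generically reduced. ∎

**Remark 4.6.** Let any rectangles $(b_a^{\kappa_a})$ and any partition $\theta$ be given. Choose $k$ and $n-k$ large, and put $m_i=k+\theta_{k+1-i}$ for $i\in[k]$ and $m_i=n$ for $i>k$. Let $\mathsf x$ have eigenvalues of multiplicities $\kappa_a+b_a$, with all its other eigenvalues simple. Extend $\kappa$ by zeros and ones so that its sum is $k$. Then $(\emptyset,\kappa)$ is admissible and satisfies (M1) and (M2). If $|\theta|=\sum_a\kappa_ab_a$, it indexes a component exactly when $s_\theta$ appears in $\prod_as_{(b_a^{\kappa_a})}$.

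## 5. Singularities and cohomology classes

To apply Proposition 3.4, we need to know that an irreducible $Y$ has the expected dimension.

**Lemma 5.1.** *If $\mathsf x$ is not scalar and $Y$ is irreducible, then $\dim Y=\mathrm{area}(\mathbf m)$.*

*Proof.* Make $\mathsf x$ diagonal, with equal eigenvalues in consecutive positions. The flags spanned by the columns of lower unitriangular matrices $g$ form an open subset of $\mathcal B$. The map $g\mapsto g^{-1}\mathsf xg-\mathsf x$ sends this set onto the strictly block lower triangular matrices. Its fibers are cosets of the group of block diagonal lower unitriangular matrices. Hence
$$\dim Y=\#\{i<j\mid j\le m_i,\text{ or }i\text{ and }j\text{ lie in the same block}\}.$$
This equals $\mathrm{area}(\mathbf m)$ unless some block $\{i,\dots,j\}$ has $m_i<j$. Suppose this happens for the block of $E_a$.

On our open subset of $Y$, both column $i$ and row $j$ of $g^{-1}\mathsf xg-t_a$ then vanish. Consequently
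$$V_i\cap E_a\ne0\qquad\text{and}\qquad V_{j-1}+\bigoplus_{b\ne a}E_b\ne V.$$
These conditions are closed, so they hold on all of $Y$. Every coordinate flag lies in $Y$. A coordinate flag that lists $E_a$ last gives $i>n-\mu_a$, so $j=n$. One that lists $E_a$ first gives $j\le\mu_a$, so $i=1$. Then $\mathsf x$ is scalar, a contradiction. ∎

**Theorem 5.2.** *If $\dim Y=\mathrm{area}(\mathbf m)$, then $Y$ is a reduced local complete intersection. If $\mathsf x$ is not scalar and $Y$ is irreducible, then $Y$ has this dimension and has rational singularities.*

*Proof.* In the first case, $Y$ is the zero scheme of a regular section, so it is Cohen–Macaulay. It is generically reduced by Theorem 4.5, hence reduced.

In the second case, Lemma 5.1 gives the dimension. By Proposition 4.3, each $Z^\circ$ is irreducible of dimension $e$. By Proposition 3.4, it has rational singularities. The same then holds for every chart $Y^\circ$. ∎

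This completes the proof of Theorem 2. The conclusion extends to some matrices that are not semisimple.

**Corollary 5.3.** *Suppose that $\mathsf x$ is not scalar and $Y$ is irreducible. If $\mathsf z$ is any matrix with semisimple part $\mathsf x$, then $\mathrm{Hess}(\mathsf z,\mathbf m)$ is irreducible and has rational singularities.*

*Proof.* The schemes $\mathrm{Hess}(\mathsf z,\mathbf m)$ are the fibers of a projective morphism onto $\mathfrak{gl}_n$. Its source is smooth of dimension $n^2+\mathrm{area}(\mathbf m)$, so by Lemma 5.1 it is flat over a neighborhood of $\mathsf x$.

In a flat family, the points at which the fiber has rational singularities form an open set [E, Théorème 4]. By properness, all nearby fibers have rational singularities. They are connected by semicontinuity of $h^0(\mathcal O)$, and they are normal, so they are irreducible. Finally, $\mathsf x$ lies in the closure of the conjugacy class of $\mathsf z$. ∎

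We finish with problem (C). Once reducedness is known, the class is computed as Anderson and Tymoczko [AT] did for regular matrices. Let $w\in\mathbf S_n$ be the dominant permutation with code $(n-m_1,\dots,n-m_n)$, and let $w_0$ be the longest permutation.

**Corollary 5.4.** *Suppose $\dim Y=\mathrm{area}(\mathbf m)$, as holds when $Y$ is irreducible and $\mathsf x$ is not scalar. Then, in $H^*(\mathcal B;\mathbb Z)$,*
$$\sum_{\tau\text{ maximal}}[\overline{Y_\tau}]=\sum_{(u,v)}\mathfrak S_u\,\mathfrak S_{w_0vw_0},$$
*where $w=v^{-1}u$ and $\ell(w)=\ell(u)+\ell(v)$. In every term, the descents of $u$ are at most $k$ and those of $w_0vw_0$ are at least $k$.*

*Proof.* Put $z_i=-c_1(V_i/V_{i-1})$. By Theorem 5.2, the left side is the top Chern class $\prod_{j>m_i}(z_i-z_j)$. This is the double Schubert polynomial $\mathfrak S_w(z_1,\dots,z_n;z_n,\dots,z_1)$. The formula follows from the standard identities
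$$\mathfrak S_w(z;y)=\sum_{(u,v)}\mathfrak S_u(z)\mathfrak S_v(-y),\qquad \mathfrak S_v(-z_n,\dots,-z_1)=\mathfrak S_{w_0vw_0}(z),$$
the second of which holds in cohomology; see [Ma].

The descents of $w$ are at most $k$, and those of $w^{-1}$ are at most $n-k$. Every descent of $u$ is a descent of $w$, and every descent of $v$ is a descent of $w^{-1}$. This gives the last assertion. ∎

Each product in Corollary 5.4 thus has *separated descents*. Huang's rule for such products [H] therefore expands the class positively in the Schubert basis.
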